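\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\Jf}{\mathfrak J}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bh}{\boldsymbol h}
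\newcommand{\dd}{\,\mathrm d}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}

\title[Locally soluble fibres beyond the convergent case]{Locally soluble fibres over toric bases\\ beyond the convergent case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45 (11P21, 14D10, 14G05, 14M25)}

\begin{document}

\begin{abstract}
We count the everywhere locally soluble fibres in the families over toric bases studied by Mitankin, Sch\"afer, Schindler and Wilsch, without their convergence hypothesis and for any big line bundle. The count is asymptotic to $cB^a(\log B)^b(\log\log B)^m$, where $b$ and $m$ are read off from the faces of the effective cone. We determine $c$, give an expansion with a sharp error term, and show that no thin set changes the order of magnitude. The main tool is a hyperbola method for arbitrary real powers of logarithms.
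\end{abstract}

\maketitle

\section{Introduction}

A variety over $\QQ$ can have a rational point only if it has a point over every completion. Serre \cite{Ser90} asked how often this happens in a family of conics. For diagonal conics the order of magnitude is due to Serre, Hooley \cite{Hoo} and Guo \cite{Guo}, and the asymptotic formula to Loughran, Rome and Sofos \cite{LRS}. Asymptotic formulas have also been proved by Gamburd, Ghosh, Sarnak and Whang \cite{GGSW} for general plane conics, by Chan, Koymans and Rome \cite{CKR} for systems of conics, and by Loughran \cite{Lou} for certain families over anisotropic tori.

Let $\pi$ be a family over a weak Fano variety of Picard rank $\rho$. Extending a conjecture of Loughran and Smeets \cite{LS}, the authors of \cite{LRS} predict that, outside a thin set, the number of everywhere locally soluble fibres of anticanonical height at most $B$ grows like $B(\log B)^{\rho-1-\Delta(\pi)}$. Here $\Delta(\pi)$ measures the non-split fibres in codimension one. One of their hypotheses is that either $\rho=1$ or the complement of the divisors below these fibres has only constant units. Without it the prediction can fail. They give families over $(\PP^1)^2$ and $(\PP^1)^3$ with growth $B\log\log B/\log B$ and $B(\log\log B)^2$ \cite[Ex.~1.5]{LRS}, and Wilson \cite{Wil} found a factor $\log\log B$ for a family of quadric surfaces. Both papers note the lack of a geometric explanation.

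Mitankin, Sch\"afer, Schindler and Wilsch \cite[Thm.~1.2]{MSSW} treat a class of fibre products over split toric varieties. They obtain the predicted growth if the exponents involved are \emph{of convergent type}, and ask what happens otherwise. We answer this question for all exponents. The answer explains the examples of \cite{LRS} in terms of the effective cone. Wilson's family is not a fibre product of this kind and is not covered.

\subsection{Local solubility in families over toric bases}
Let $X$ be a smooth projective split toric variety over $\QQ$ of dimension $n\ge1$ and Picard rank $\rho$, with open orbit $U$. As in \cite{MSSW}, let $\Dc\subset\Pic X$ be the set of classes of invariant prime divisors. Let $a_d$ be the number of these divisors in the class $d$, and $\bx_d=(x_{d,1},\dots,x_{d,a_d})$ the corresponding Cox coordinates. Then $-K=\sum_da_dd$, and $\Dc$ generates the effective cone $\Lambda$.

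We call an integer vector $\bx=(\bx_d)_d$ \emph{coprime at $p$} if some monomial of a fixed ample degree is non-zero at $\bx$ modulo $p$, and \emph{coprime} if this holds for all primes $p$. Each $x\in U(\QQ)$ has exactly $2^\rho$ coprime representatives $\bx$; see \cite[\S11]{Sal}.

\begin{construction}\label{constr}
For each $d\in\Dc$ let $\psi_d\colon Y_d\to\PP^{a_d-1}$ be a morphism of varieties, possibly the identity. Let $Y\to U$ be the fibre product of their pullbacks along the maps $x\mapsto[\bx_d]$. Let $\Ac_d\subset(\ZZ\setminus\{0\})^{a_d}$ be the set of vectors over which the fibre of $\psi_d$ is everywhere locally soluble, and let $N_d(B)$ count those of supremum norm at most $B$. We assume that
\begin{equation}\label{hyp}
N_d(B)\sim c_dB^{a_d}(\log B)^{-\Delta_d}\qquad(d\in\Dc)
\end{equation}
with $c_d>0$ and $\Delta_d\ge0$, and we put $\Delta=\sum_d\Delta_d$. For statements with error terms we assume that, for some $0<\delta\le1$,
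\begin{equation}\label{hypdelta}
N_d(B)=c_dB^{a_d}(\log B)^{-\Delta_d}\bigl(1+O((\log B)^{-\delta})\bigr)\qquad(d\in\Dc).
\end{equation}
\end{construction}

In \cite{MSSW} each non-trivial $\psi_d$ is a linear system of hypersurfaces, and \eqref{hypdelta} is assumed. We use only that $\Ac_d$ consists of the vectors above some subset of $\PP^{a_d-1}(\QQ)$, so our results hold for arbitrary such subsets.

For a nef class $L\in\Pic X$ and $\boldsymbol b\in\RR_{>0}^\Dc$ put
\[
H_L'(\boldsymbol b)=\max\Bigl\{\prod_db_d^{k_d}:k_d\in\ZZ_{\ge0},\ \sum_dk_dd=L\Bigr\}.
\]
Extend this to all classes by $H'_{L-L'}=H'_L/H'_{L'}$; this is well defined by Lemma~\ref{lem:height}. Then $H_L(x)=H'_L((\|\bx_d\|)_d)$ is the standard toric height. For nef $-K$, the function $H_{-K}$ is the height used in \cite{MSSW}. We fix a big class $L$ and study
\[
N(B)=\sharp\{x\in U(\QQ):Y_x(\mathbb A_\QQ)\ne\emptyset,\ H_L(x)\le B\}.
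\]

\begin{definition}\label{def:exp}
Let $a=\min\{t:tL+K\in\Lambda\}$ and $E=aL+K$. For a face $\Phi\ne\Lambda$ of $\Lambda$ put
\[
\beta(\Phi)=\rho-1-\dim\Phi-\sum_{d\notin\Phi}\Delta_d .
\]
Call $\Phi$ \emph{admissible} if it contains $E$. Let $b$ be the maximum of $\beta$ on the admissible faces, and call the admissible faces attaining it \emph{critical}. Let $m$ be the largest integer for which there is a chain $\Phi_0\subsetneq\dots\subsetneq\Phi_m$ of critical faces. Such a chain is a \emph{leading chain}, and $\Phi_0$ is an \emph{initial face}. We put $\Phi_{m+1}=\Lambda$.
\end{definition}

For $L=-K$ we have $a=1$, and every face other than $\Lambda$ is admissible.

The leading constant has geometric and arithmetic factors. Let $V$ be the dual of $(\Pic X)_\RR$, and write $y_d=\pair dy$. For faces $\Phi\subset\Phi'$ let $C(\Phi,\Phi')$ be the cone of linear forms on the span of $\Phi'$ that vanish on $\Phi$ and are non-negative on $\Phi'$. For a leading chain and $0\le i\le m$ put
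\begin{equation}\label{eq:gamma}
\gamma(\Phi_i,\Phi_{i+1})=\int_{\substack{y\in C(\Phi_i,\Phi_{i+1})\\ \pair\lambda y=1}}\ \prod_{d\in\Phi_{i+1}\setminus\Phi_i}y_d^{-\Delta_d}\dd y .
\end{equation}
Here $\lambda=L$ if $i=m$. If $i<m$, then $\lambda$ is any point in the relative interior of $\Phi_{i+1}$, and the choice does not matter.

Let $\Phi$ be a face and $\bz\in\prod_{d\in\Phi}\Ac_d$. Let $\sigma_p(\bz)$ be the proportion of the vectors $\bx'=(\bx_d)_{d\notin\Phi}$ modulo $p$ for which $(\bz,\bx')$ is coprime at $p$, and let $\Sf(\bz)=\prod_p\sigma_p(\bz)$. For an initial face $\Phi$ put
\begin{align*}
\Jf(\bz)&=\int_{\RR^{\Dc\setminus\Phi}/\Phi^\perp}H_L'\bigl((\|\bz_d\|)_{d\in\Phi},(e^{t_d})_{d\notin\Phi}\bigr)^{-a}\prod_{d\notin\Phi}e^{a_dt_d}\dd t,\\
\Theta(\Phi)&=\frac1{2^\rho a}\Bigl(\prod_{d\notin\Phi}a_dc_d\Bigr)\sum_{\bz}\Sf(\bz)\Jf(\bz).
\end{align*}
For $\Phi=0$ the sum has one term, the empty tuple.

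\begin{theorem}\label{main}
Let $L$ be big and assume \eqref{hyp}. Then
\[
N(B)\sim c\,B^a(\log B)^b(\log\log B)^m,\qquad c=\frac1{m!}\sum\Theta(\Phi_0)\prod_{i=0}^m\gamma(\Phi_i,\Phi_{i+1}),
\]
where the sum runs over the leading chains. All factors in $c$ are finite and positive. If \eqref{hypdelta} holds, then
\[
N(B)=B^a\sum_{\beta>b-\delta}(\log B)^\beta P_\beta(\log\log B)+O\bigl(B^a(\log B)^{b-\delta}(\log\log B)^{\rho-1}\bigr).
\]
Here $\beta$ runs over the values $\beta(\Phi)$ of admissible faces. Each $P_\beta$ is a polynomial whose degree is at most the greatest length of a chain of admissible faces with value $\beta$. The polynomial $P_b$ has degree $m$ and leading coefficient $c$.
\end{theorem}

For every $\rho$ and $\delta$, the error term is best possible in the class of subsets satisfying \eqref{hypdelta}; see \S\ref{sec:ex}. Next we show that the unexpected growth is never caused by a thin set. Let $N_\Omega(B)$ count the points in $N(B)$ that lie outside $\Omega$.

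\begin{theorem}\label{thin}
Assume \eqref{hyp}. Then $N_\Omega(B)\asymp N(B)$ for every thin set $\Omega\subset X(\QQ)$. If $L=-K$, then $N_\Omega(B)\sim N(B)$ for all thin $\Omega$ if and only if $0$ is the only initial face.
\end{theorem}

Let $\Fc=\{y\in V:y_d\ge0\text{ for all }d,\ \pair Ly=1\}$. For $L=-K$, the substitution $t_d=a_dy_d$ identifies $\Fc$ with the maximal face of \cite{MSSW}; see Remark~\ref{rem:face}. Their hypothesis turns out to be necessary for the predicted growth.

\begin{corollary}\label{cor}
Let $L=-K$ and assume \eqref{hyp}. The following are equivalent.
\begin{enumerate}
\item The exponents are of convergent type, that is, $\int_\Fc\prod_dy_d^{-\Delta_d}\dd y<\infty$.
\item Every face $\Phi\ne0,\Lambda$ satisfies $\sum_{d\in\Phi}\Delta_d<\dim\Phi$.
\item There is a thin set $\Omega$ with $N_\Omega(B)\ll B(\log B)^{\rho-1-\Delta}$.
\end{enumerate}
\end{corollary}

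\begin{remark}
Under these conditions, let $c_X$ be the constant for counting all points of $U(\QQ)$. Theorem~\ref{main} then gives
\[
c=c_X\prod_d\frac{c_d}{2^{a_d}}\cdot\frac1{\vol\Fc}\int_\Fc\prod_dy_d^{-\Delta_d}\dd y .
\]
The constant printed in \cite[Thm.~1.2]{MSSW} has $\prod_da_d^{\Delta_d}$ in place of this mean value, which is too small when $\Delta>0$. The weighted integral does occur in the constant $c_\Pc$ of \cite[Thm.~2.18]{MSSW}, but the last step of their proof evaluates $c_\Pc$ at $\Delta=0$.
\end{remark}

\subsection{The hyperbola method}
Hyperbola methods pass from sums over boxes to sums over regions defined by monomials. Blomer and Br\"udern \cite{BB} treat one monomial, and Pieropan and Schindler \cite{PS} treat several. The version in \cite[Thm.~2.5]{MSSW} allows powers of logarithms of convergent type. In \S\ref{sec:hyp} we allow all real powers.

We write the counting function exactly as an integral over a dilated polytope, and subdivide the polytope barycentrically. This is a form of the sector decomposition used for Feynman integrals \cite{Hepp,KU}. In \S\ref{sec:toric} the integral arises from Peyre's multi-height \cite{Pey}. Bongiorno \cite{Bon} has used multi-heights together with \cite{PS} to count all rational points on toric varieties.

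Informally, the points belonging to a leading chain have $\bx_d$ bounded for $d\in\Phi_0$, and $\log\|\bx_d\|\approx(\log B)^{\vartheta_i}$ for $d\in\Phi_i\setminus\Phi_{i-1}$, where $0<\vartheta_1<\dots<\vartheta_{m+1}=1$. Each of the $m$ free exponents accounts for one factor $\log\log B$.

\subsection{Notation and conventions}
The letter $d$ always runs over $\Dc$. We embed $V$ in $\RR^\Dc$ by $y\mapsto(y_d)_d$. We write $y_\Phi=(y_d)_{d\in\Phi}$, and $\Phi^\perp\subset V$ for the annihilator of $\Phi$. The supremum norm is $\|\cdot\|$, and $|\cdot|_1$ is the $\ell^1$-norm. The length of a chain is its number of inclusions.

The span of each face carries the Lebesgue measure normalized by $\Pic X$. Duals and quotients carry the induced measures, and the zero space has mass $1$. On a hyperplane $\{\lambda=T\}$ we use the measure $\mathrm dy/\mathrm d\lambda$. Implied constants may depend on all fixed data.

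\section{The hyperbola method}\label{sec:hyp}

In this section $\Dc$ is any finite family of non-zero vectors in a real vector space of dimension $\rho$ with dual $V$. We assume that the cone $\Lambda$ generated by $\Dc$ contains no line, and we fix an interior point $L$ and a boundary point $E$ of $\Lambda$. We also fix arbitrary real numbers $\ell_d$, and a Lebesgue measure on the span of each face. We define $\Fc$, $\beta$, $b$, $m$, $\gamma$ and the related notions as in the introduction, with $\ell_d$ in place of $-\Delta_d$.

For a bounded Borel function $G\colon[0,\infty)^\Dc\to[0,\infty)$ put
\[
I(T)=\int_{T\Fc}G(y)\,e^{-\pair Ey}\prod_d(1+y_d)^{\ell_d}\dd y .
\]
We say that a sequence of points $y\in[0,\infty)^\Dc$ \emph{escapes from $\Phi$} if $y_\Phi$ is constant, the other coordinates tend to infinity, and
\[
\log\max_{d\notin\Phi}y_d=o\Bigl(\min_{d\notin\Phi}y_d\Bigr).
\]

\begin{theorem}\label{thm:int}
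\textup{(i)} For each initial face $\Phi$ let $G_\Phi\ge0$ be a bounded Borel function of $y_\Phi$, and put
\begin{gather*}
\theta(\Phi)=\int_{C(0,\Phi)}G_\Phi(y)\,e^{-\pair Ey}\prod_{d\in\Phi}(1+y_d)^{\ell_d}\dd y,\\
c_G=\frac1{m!}\sum\theta(\Phi_0)\prod_{i=0}^m\gamma(\Phi_i,\Phi_{i+1}),
\end{gather*}
summing over the leading chains. All these integrals converge. If $G(y)\to G_\Phi(y_\Phi)$ along every sequence escaping from an initial face $\Phi$, then
\[
I(T)=(c_G+o(1))\,T^b(\log T)^m .
\]
If only $\liminf G(y)\ge G_\Phi(y_\Phi)$ along these sequences, the same holds with $\ge$.

\textup{(ii)} Let $0<\delta\le1$. Suppose that $G$ extends to a bounded Borel function on $[0,\infty]^\Dc$ that changes by $O((1+y_d)^{-\delta})$ whenever one coordinate $y_d$ is replaced by $\infty$. Then
\[
I(T)=\sum_{\beta>b-\delta}T^\beta P_\beta(\log T)+O\bigl(T^{b-\delta}(\log T)^{\rho-1}\bigr),
\]
with the exponents and degree bounds of Theorem~\ref{main}.
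\end{theorem}

This yields a hyperbola method for sums. Let $f\colon\mathbb N^s\to\RR_{\ge0}$, $\alpha\in\RR_{>0}^s$ and $\ell\in\RR^s$. Take finitely many $\varpi_i\in\RR_{\ge0}^s$ such that
\[
\Pc=\{y\in\RR_{\ge0}^s:\varpi_i\cdot y\le1\text{ for all }i\}
\]
is bounded. Let $\Upsilon(B)$ be the sum of $f(\bx)$ over all $\bx$ with $\prod_jx_j^{\varpi_{ij}}\le B$ for all $i$.

\begin{theorem}\label{thm:sum}
Suppose that the function
\begin{equation}\label{eq:box}
\prod_{j=1}^sB_j^{-\alpha_j}(1+\log B_j)^{-\ell_j}\sum_{x_1\le B_1,\dots,x_s\le B_s}f(\bx)
\end{equation}
is bounded on $[1,\infty)^s$. Suppose that it converges whenever some of the $B_j$ are fixed and the others tend to infinity, and that the limit is positive if none is fixed.

Let $a$ be the maximum of $\alpha\cdot y$ on $\Pc$. To each non-empty face $\mathcal E$ of $\Pc$ on which $\alpha\cdot y=a$ attach the number $\dim\mathcal E+\sum\ell_j$, summing over those $j$ for which $y_j$ does not vanish identically on $\mathcal E$. Let $b$ be the largest of these numbers, and $m$ the greatest length of a chain of faces attaining it. Then there is $c>0$ with
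\[
\Upsilon(B)\sim cB^a(\log B)^b(\log\log B)^m .
\]
\end{theorem}

A hypothesis on sums with some variables fixed also appears in \cite{BB}. In contrast to \cite[Thm.~2.5]{MSSW}, the vector $\ell$ is arbitrary, and the maximal face may lie in a coordinate hyperplane.

\subsection{Reduction to an integral}
We first deduce Theorem~\ref{thm:sum} from Theorem~\ref{thm:int}. Let $V=\RR^s\times\RR$, with coordinates $(y,T)$. Let $\Dc$ consist of the forms $y_j$, with exponents $\ell_j$, and the forms $\sigma_i=T-\varpi_i\cdot y$, with exponents $0$. Take $L=T$ and $E=aT-\alpha\cdot y$. Then $\Fc=\Pc$. The admissible faces $\Phi$ correspond to the faces $\mathcal E=\Pc\cap\Phi^\perp$ in the theorem, and $\beta(\Phi)$ is the number attached to $\mathcal E$.

Put $T_0=\max_i|\varpi_i|_1$ and $Q_\sigma=\{u\in(-1,0]^s:\varpi_i\cdot u\le\sigma_i-T_0\text{ for all }i\}$. Define
\[
G(y,\sigma)=e^{-\alpha\cdot y}\prod_j(1+y_j)^{-\ell_j}\sum_{\log\bx-y\in Q_\sigma}f(\bx).
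\]
This is bounded because \eqref{eq:box} is. Let $T=T_0+\log B$. On $T\Pc$, the summation condition says that $\bx$ occurs in $\Upsilon(B)$ and that $y\in\log\bx+[0,1)^s$. For such $\bx$ this cube lies in $T\Pc$. Hence $\Upsilon(B)=e^{aT}I(T)$.

Along an escaping sequence, $Q_\sigma$ is eventually constant. Let $S$ be the set of $j$ with $y_j\to\infty$. Only finitely many values of $(x_j)_{j\notin S}$ occur; fix one. By inclusion--exclusion and the convergence of \eqref{eq:box}, the normalized sum of $f$ over $\log\bx_S-y_S$ in a fixed box tends to a constant multiple of $\int e^{\alpha_S\cdot u}\dd u$ over that box. Since $f\ge0$, the same holds for bounded convex sets, such as the slices of $Q_\sigma$. So the limits $G_\Phi$ exist.

Finally, $G$ has a positive limit as all its arguments tend to infinity. Thus $G_\Phi>0$ when all its arguments are large, and so $\theta(\Phi)>0$. Theorem~\ref{thm:sum} follows.\qed

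\subsection{Dissection into simplices}
We begin the proof of Theorem~\ref{thm:int} by reducing to $E=0$. Let $\Phi_E$ be the smallest face containing $E$, and write $E=\sum_{d\in\Phi_E}\kappa_dd$ with all $\kappa_d>0$. For each $d\in\Phi_E$, replace $\ell_d$ by $\ell_d-A$, and multiply $G$ and the $G_\Phi$ by $e^{-\kappa_dy_d}(1+y_d)^A$. Then replace $E$ by $0$. This preserves $I(T)$ and the hypotheses on $G$. Faces containing $\Phi_E$ keep their value of $\beta$, while all others have $\beta<b-1$ if $A$ is large. The conclusions are therefore unchanged, and we assume $E=0$ for the rest of the section.

For each face $\Psi\ne\Lambda$ choose $v_\Psi$ in the relative interior of $\Fc\cap\Psi^\perp$. Then $\pair d{v_\Psi}$ is zero for $d\in\Psi$ and positive otherwise. A \emph{flag} is a chain of faces $0=\Psi_0\subset\dots\subset\Psi_\rho=\Lambda$ with $\dim\Psi_j=j$. Given a flag, write $v_j=v_{\Psi_j}$ and $\beta_j=\beta(\Psi_j)$ for $j<\rho$, and let $J=|\det(v_0,\dots,v_{\rho-1})|$.

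As the flag varies, the cones spanned by $v_0,\dots,v_{\rho-1}$ form a barycentric subdivision of $C(0,\Lambda)$. We parametrize such a cone by
\[
y=\sum_{j=0}^{\rho-1}(u_{j+1}-u_j)v_j,\qquad 0=u_0\le u_1\le\dots\le u_\rho .
\]
Then $\pair Ly=u_\rho$ and $\mathrm dy=J\dd u_1\cdots\mathrm du_\rho$. Let $k(d)$ be the least $k$ with $d\in\Psi_k$. We have $\pair d{v_j}>0$ exactly when $j<k(d)$. So $y_d$ depends only on $u_1,\dots,u_{k(d)}$, and
\begin{equation}\label{eq:size}
y_d\asymp u_{k(d)} .
\end{equation}
We also note that
\begin{equation}\label{eq:diff}
\beta_{k-1}-\beta_k=1+\sum_{k(d)=k}\ell_d\qquad(1\le k<\rho).
\end{equation}

Let $T>1$ and $0\le q<\rho$. Let $I_q(T)$ be the contribution to $I(T)$ from the part of our cone where $u_q\le1<u_{q+1}$. On this part we use the coordinates $u'=(u_1,\dots,u_q)$, which range over a compact simplex, and
\[
\xi_q=\log u_{q+1},\qquad \xi_j=\log(u_{j+1}/u_j)\quad(q<j<\rho),
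\]
which range over the positive orthant. Thus $u_k=e^{\xi_q+\dots+\xi_{k-1}}$ for $k>q$.

\begin{lemma}\label{lem:sector}
With $\tau=\log T$ we have
\[
I_q(T)=J\int\int_{|\xi|_1=\tau}\exp\Bigl(\sum_{j=q}^{\rho-1}\beta_j\xi_j\Bigr)G(y)\phi(u',\xi)\dd\xi\dd u',
\]
where
\[
\phi=\prod_{k(d)\le q}(1+y_d)^{\ell_d}\prod_{k(d)>q}\Bigl(\frac{1+y_d}{u_{k(d)}}\Bigr)^{\ell_d}.
\]
As a function of $u'$ and the variables $r_j=e^{-\xi_j}$, the factor $\phi$ extends smoothly to $0\le r_j\le1$. In particular it is bounded.
\end{lemma}

\begin{proof}
We have $\mathrm du_{q+1}\cdots\mathrm du_{\rho-1}=u_{q+1}\cdots u_{\rho-1}\dd\xi_q\cdots\mathrm d\xi_{\rho-2}$. The exponent of $e^{\xi_j}$ in
\[
u_{q+1}\cdots u_{\rho-1}\prod_{k(d)>q}u_{k(d)}^{\ell_d}
\]
is $\rho-1-j+\sum_{k(d)>j}\ell_d=\beta_j$. This proves the formula. Each base in the product defining $\phi$ is a polynomial in $u'$ and $r$. By \eqref{eq:size} it is bounded below by a positive constant, so its powers are smooth.
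\end{proof}

\begin{remark}\label{rem:conv}
Put $u_\rho=1$ and $\xi_j=\log(u_{j+1}/u_j)$ for $1\le j<\rho$. By \eqref{eq:size} and \eqref{eq:diff}, a flag contributes $\asymp\int_{\xi\ge0}\exp(\sum_{j\ge1}(\beta_j-\beta_0)\xi_j)\dd\xi$ to $\int_\Fc\prod_dy_d^{\ell_d}\dd y$. The latter integral is therefore finite if and only if $\beta(\Phi)<\beta(0)$ for all faces $\Phi\ne0,\Lambda$. Compare \cite[Prop.~2.3]{MSSW}.
\end{remark}

\subsection{The leading term}
We prove Theorem~\ref{thm:int}(i). Fix a flag and $q$, and let $S=\{j\ge q:\beta_j=b\}$. If $S$ is empty, then $I_q(T)=o(T^b)$.

Otherwise write $\xi'=(\xi_j)_{j\notin S}$ and $\xi_S=(\tau-|\xi'|_1)\zeta$. Here $\zeta$ runs over the simplex $\zeta\ge0$, $|\zeta|_1=1$, which has volume $1/(|S|-1)!$. Lemma~\ref{lem:sector} becomes
\begin{equation}\label{eq:dom}
I_q(T)=JT^b\int\int_{|\xi'|_1\le\tau}\int(\tau-|\xi'|_1)^{|S|-1}e^{\sum_{j\notin S}(\beta_j-b)\xi_j}\,G\phi\dd\zeta\dd\xi'\dd u'.
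\end{equation}
The exponential is integrable over $\xi'\ge0$, and $G\phi$ is bounded. So $I_q(T)\ll T^b\tau^{|S|-1}$, and only the case $|S|=m+1$ matters. In that case write $S=\{j_0<\dots<j_m\}$ and $j_{m+1}=\rho$. The faces $\Phi_i=\Psi_{j_i}$ form a leading chain, and by maximality the flag contains no other critical face. The values of $q$ that give this set $S$ are $0,\dots,j_0$.

Fix $u'$, $\xi'$ and $\zeta>0$, and let $\tau\to\infty$. Then $u_1,\dots,u_{j_0}$ stay fixed, and $T^{\zeta_{j_0}}\ll u_k\le T$ for $k>j_0$. Hence $y$ escapes from $\Phi_0$. For $j_i<k\le j_{i+1}$, the ratio $w_k=u_k/u_{j_{i+1}}$ depends only on $\xi'$, while $(1+u_{j_i})/u_{j_{i+1}}\to0$. Therefore, for $d\in\Phi_{i+1}\setminus\Phi_i$,
\[
\frac{1+y_d}{u_{k(d)}}\to\frac{y^{(i)}_d}{w_{k(d)}},\qquad\text{where}\quad y^{(i)}=w_{j_i+1}v_{j_i}+\sum_{j_i<j<j_{i+1}}(w_{j+1}-w_j)v_j .
\]
Moreover, \eqref{eq:diff} and $\beta_{j_i}=b$ give
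\[
e^{\sum_{j\notin S}(\beta_j-b)\xi_j}\dd\xi'
=\prod_{q<k(d)\le j_0}u_{k(d)}^{\ell_d}\prod_{k(d)>j_0}w_{k(d)}^{\ell_d}\prod_{q<k\le j_0}\mathrm du_k\prod_{\substack{j_0<k<\rho\\k\notin S}}\mathrm dw_k .
\]
Apply dominated convergence to \eqref{eq:dom} and sum over $q\le j_0$. The contribution of the flag to $I(T)/(T^b\tau^m)$ tends to
\begin{multline}\label{eq:blocks}
\frac J{m!}\int_{0\le u_1\le\dots\le u_{j_0}}G_{\Phi_0}(y_{\Phi_0})\prod_{d\in\Phi_0}(1+y_d)^{\ell_d}\dd u\\
\times\prod_{i=0}^m\int_{0\le w_{j_i+1}\le\dots\le w_{j_{i+1}}=1}\ \prod_{d\in\Phi_{i+1}\setminus\Phi_i}\bigl(y_d^{(i)}\bigr)^{\ell_d}\dd w .
\end{multline}
The case $G=1$ shows that each of these integrals is finite.

It remains to sum over the flags through a given leading chain. Such a flag is an independent choice of a saturated chain of faces in each of the intervals $[0,\Phi_0],[\Phi_0,\Phi_1],\dots,[\Phi_m,\Lambda]$. Consider one interval $[\Phi,\Phi']$. For $\Phi\subset\Psi\subsetneq\Phi'$, the restriction of $v_\Psi$ to the span of $\Phi'$ lies in the relative interior of the face $C(\Psi,\Phi')$ of $C(\Phi,\Phi')$. So the saturated chains in this interval give a barycentric subdivision of $C(\Phi,\Phi')$. The determinant $J$ is block triangular, and it is the product of the determinants of the corresponding simplicial cones. Hence the sum of \eqref{eq:blocks} over these flags factorizes.

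The first factor sums to $\theta(\Phi_0)$. The factor $i=m$ sums to $\gamma(\Phi_m,\Lambda)$, since $w_\rho=\pair L{y^{(m)}}$. For $i<m$, the equality $\beta(\Phi_i)=\beta(\Phi_{i+1})$ says that the integrand is homogeneous of degree $-\dim C(\Phi_i,\Phi_{i+1})$. By polar coordinates, its integral over a cross-section $\{\lambda=1\}$ of a cone is then independent of the positive linear form $\lambda$. On each simplicial cone we may thus replace the section $w_{j_{i+1}}=1$ by the one in \eqref{eq:gamma}, and the factor sums to $\gamma(\Phi_i,\Phi_{i+1})$.

This proves the asymptotic formula. For the lower bound, use Fatou's lemma in place of dominated convergence.\qed

\subsection{Lower order terms}

\begin{lemma}\label{lem:conv}
Let $\beta_1,\dots,\beta_k\le b$ be real numbers and $S\subset\{1,\dots,k\}$. Let $W$ be a measurable function of $\xi_S$ with $W\ll e^{-\delta|\xi_S|_1}$. Then, for $\tau\ge1$,
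\[
\int_{\substack{\xi\ge0\\|\xi|_1=\tau}}e^{\sum_j\beta_j\xi_j}W(\xi_S)\dd\xi=\sum_{\beta>b-\delta}e^{\beta\tau}Q_\beta(\tau)+O\bigl(e^{(b-\delta)\tau}\tau^{k-1}\bigr),
\]
where $Q_\beta$ is a polynomial of degree less than $\sharp\{j:\beta_j=\beta\}$.
\end{lemma}

\begin{proof}
Enlarge $S$ so that it contains all $j$ with $\beta_j\le b-\delta$. Then the function $\widetilde W(\xi_S)=e^{\sum_{j\in S}\beta_j\xi_j}W$ is $O(e^{(b-\delta)|\xi_S|_1})$. If $|S|=k$, the whole integral is absorbed by the error term.

Otherwise consider the convolution on $[0,\infty)$ of the functions $e^{\beta_jt}$ with $j\notin S$. Its Laplace transform is $\prod_{j\notin S}(z-\beta_j)^{-1}$. By partial fractions it agrees with an exponential polynomial $g(t)$ of the shape of the claimed main term. Our integral equals
\[
\int_{|\xi_S|_1\le\tau}\widetilde W(\xi_S)\,g(\tau-|\xi_S|_1)\dd\xi_S .
\]
If $S$ is empty, we are done. In general all exponents in $g$ exceed $b-\delta$, so the integral over all $\xi_S\ge0$ converges. It is an exponential polynomial in $\tau$ of the same shape. The part that we added is
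\[
\ll\int_0^\infty(\tau+t)^{|S|-1}e^{(b-\delta)(\tau+t)}|g(-t)|\dd t\ll e^{(b-\delta)\tau}\tau^{|S|-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}(ii)]
Fix a flag and $q$. Call a function of $(u',\xi)$ \emph{decomposable} if it is a sum of functions $W_S(u',\xi_S)\ll e^{-\delta|\xi_S|_1}$, indexed by the subsets $S\subset\{q,\dots,\rho-1\}$. Products of decomposable functions are decomposable.

Regard $\phi$ as a smooth function of $u'$ and $r$. The fundamental theorem of calculus, applied in each $r_j$, writes $\phi$ as a sum over $S$. The term for $S$ is the integral of $(\prod_{j\in S}\partial/\partial r_j)\phi$ over $\prod_{j\in S}[0,r_j]$, with the other $r_j$ set to zero. It is $O(e^{-|\xi_S|_1})$. As $\delta\le1$, the function $\phi$ is decomposable.

Let $G^{(j)}$ be $G(y)$ with all coordinates $y_d$ with $k(d)>j$ replaced by $\infty$. Then $G^{(\rho)}=G(y)$, and $G^{(q)}$ depends only on $u'$. For $j>q$, the difference $G^{(j)}-G^{(j-1)}$ depends only on $u',\xi_q,\dots,\xi_{j-1}$. By the hypothesis and \eqref{eq:size} it is
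\[
\ll u_j^{-\delta}=e^{-\delta(\xi_q+\dots+\xi_{j-1})}.
\]
So $G(y)$ is decomposable, and hence so is $G\phi$. Insert this in Lemma~\ref{lem:sector}, integrate over $u'$, and apply Lemma~\ref{lem:conv} to each term. The faces of a flag that share a value of $\beta$ form a chain, which gives the degree bounds.
\end{proof}

\section{Families over toric bases}\label{sec:toric}

We return to the notation of the introduction, and assume \eqref{hyp}. The first lemma describes the multi-height in Cox coordinates.

\begin{lemma}\label{lem:height}
There is a continuous map $\bh\colon\RR^\Dc\to V$, linear on each of finitely many polyhedral cones covering $\RR^\Dc$, such that
\[
\bh(t)_d\ge t_d,\qquad \bh(t+y)=\bh(t)+y,\qquad \log H'_{L'}((e^{t_d})_d)=\pair{L'}{\bh(t)}
\]
for all $t\in\RR^\Dc$, $d\in\Dc$, $y\in V$ and $L'\in\Pic X$.
\end{lemma}

\begin{proof}
Let $n_{d,j}$ be the primitive ray generators of the fan, and $D_{d,j}$ the corresponding divisors. The linear relations among the $n_{d,j}$ are exactly $\sum y_dn_{d,j}=0$ with $y\in V$. The fan is complete and simplicial, so there is a unique expression
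\[
-\sum t_dn_{d,j}=\sum w_{d,j}n_{d,j}
\]
with $w\ge0$ supported on the rays of some maximal cone $\sigma$. Hence $t_d+w_{d,j}=\bh(t)_d$ for a unique $\bh(t)\in V$. All claims except the last are now clear.

If $\sum k_{d,j}D_{d,j}$ is effective of class $L'$, then
\[
\sum k_{d,j}t_d=\pair{L'}{\bh(t)}-\sum k_{d,j}w_{d,j}\le\pair{L'}{\bh(t)}.
\]
If $L'$ is nef, one such divisor involves no ray of $\sigma$ \cite[Thms.~6.1.7 and 6.3.12]{CLS}, and it gives equality. This proves the last claim for nef classes. In particular $\log H'_{L'}$ is additive on them, and the general case follows.
\end{proof}

\begin{remark}\label{rem:face}
After the substitution $t_d=a_dy_d$, the polytope of \cite{MSSW} consists of the $y\in\RR_{\ge0}^\Dc$ with $\sum_da_d\bh(y)_d\le1$. On it $\sum_da_dy_d\le1$, with equality exactly when $y=\bh(y)$ and $\pair{-K}y=1$. So its maximal face is our $\Fc$ for $L=-K$.
\end{remark}

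Fix $y^0\in\Fc$ and put
\[
\Zc=\Fc+\RR_{\ge0}y^0\subset V,\qquad \Rc=\bh^{-1}(-\Zc)\subset\RR^\Dc .
\]
By Lemma~\ref{lem:height}, the set $\Rc$ is a finite union of convex polyhedra. It lies in $(-\infty,0]^\Dc$ and has non-empty interior. Let $\Tc$ be the set of coprime $\bx\in\prod_d\Ac_d$, and write $t(\bx)=(\log\|\bx_d\|)_d$. For $y\in[0,\infty)^\Dc$ define
\[
M(y)=\sharp\{\bx\in\Tc:t(\bx)-y\in\Rc\},\qquad G(y)=M(y)\prod_de^{-a_dy_d}(1+y_d)^{\Delta_d}.
\]
Let $I(T)$ be the integral of \S\ref{sec:hyp} for this $G$, with $\ell_d=-\Delta_d$ and $E=aL+K$.

\begin{lemma}\label{lem:exact}
For $B\ge1$ we have
\[
N(B)=\frac{e^aB^a}{2^\rho\vol\Fc}\,I(1+\log B).
\]
\end{lemma}

\begin{proof}
Let $T=1+\log B$, and let $\bx\in\Tc$ represent $x$. A point $y\in V$ satisfies $t(\bx)-y\in\Rc$ if and only if $y\in\bh(t(\bx))+\Zc$. This set lies in the positive orthant. Its intersection with $\{\pair Ly=T\}$ is a translate of $\Fc$ if $H_L(x)\le B$, and is empty otherwise. Hence
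\[
\int_{T\Fc}M(y)\dd y=2^\rho N(B)\vol\Fc .
\]
It remains to note that $\sum_da_dy_d=aT-\pair Ey$ on $T\Fc$.
\end{proof}

The proof treats each $\bx$ separately, so it also applies to subsets of $\Tc$.

\subsection{M\"obius inversion}
We use Salberger's M\"obius function \cite[\S11]{Sal}, grouped by degree as in \cite{MSSW}. Whether $\bx$ is coprime at $p$ depends only on the set $S=\{d:\bx_d\equiv0\bmod p\}$. Let $\chi(S)$ be the indicator of this condition, and put $\mu(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\chi(S')$. For a tuple $\eta=(\eta_d)_d$ of squarefree positive integers let $\mu(\eta)=\prod_p\mu(\{d:p\mid\eta_d\})$. Then $\sum_{\eta_d\mid\bx_d}\mu(\eta)$ is the indicator of coprimality.

The complement of the universal torsor in affine space has codimension at least two. So $\mu(\emptyset)=1$, and $\mu(S)=0$ if $\sum_{d\in S}a_d=1$. It follows that
\begin{equation}\label{eq:mu}
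\sum_\eta|\mu(\eta)|\prod_d\eta_d^{-3a_d/4}=\prod_p\bigl(1+O(p^{-3/2})\bigr)<\infty .
\end{equation}

For $t\ge0$ write $N_d(e^t)=c_de^{a_dt}(1+t)^{-\Delta_d}(1+\epsilon_d(t))$, and put
\[
\omega(v)=\frac1{1+v}+\max_d\sup_{t\ge v/2}|\epsilon_d(t)|\qquad(v\ge0).
\]
Then $\omega$ is bounded and tends to zero. Under \eqref{hypdelta} we have $\omega(v)\ll(1+v)^{-\delta}$.

\begin{lemma}\label{lem:G}
The function $G$ extends to a bounded Borel function on $[0,\infty]^\Dc$ that changes by $O(\omega(y_d))$ whenever one coordinate $y_d$ is replaced by $\infty$.
\end{lemma}

\begin{proof}
We claim that, for $v\ge0$ and $u\le0$,
\begin{equation}\label{eq:onevar}
N_d(e^{v+u})e^{-a_dv}(1+v)^{\Delta_d}=c_de^{a_du}+O\bigl(\omega(v)e^{3a_du/4}\bigr).
\end{equation}
If $u\ge-v/2$, the left side is $c_de^{a_du}(1+O((1+|u|)\omega(v)))$, which suffices. If $u<-v/2$, the trivial bound $N_d(B)\le(2B)^{a_d}$ shows that the left side and $c_de^{a_du}$ are both $O(e^{3a_du/4}e^{-v/8}(1+v)^{\Delta_d})$. This proves \eqref{eq:onevar}.

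For an integer $k\ge1$, let $\nu_{d,k,v}$ be the measure on $(-\infty,0]$ with distribution function
\[
u\mapsto N_d(e^{v+u}/k)\,e^{-a_dv}(1+v)^{\Delta_d}.
\]
Let $\nu_{d,k,\infty}$ be the one with distribution function $c_dk^{-a_d}e^{a_du}$. Apply \eqref{eq:onevar} at $u-\log k$. It shows that all these measures have mass $O(k^{-3a_d/4})$, and that $\nu_{d,k,v}$ and $\nu_{d,k,\infty}$ differ by $O(\omega(v)k^{-3a_d/4})$ on every interval.

Membership of $\Ac_d$ is invariant under scaling. So $N_d(B/k)$ counts the elements of $\Ac_d$ of norm at most $B$ that are divisible by $k$. M\"obius inversion now gives
\begin{equation}\label{eq:G}
G(y)=\sum_\eta\mu(\eta)\Bigl(\bigotimes_d\nu_{d,\eta_d,y_d}\Bigr)(\Rc).
\end{equation}
We use this formula to define $G$ on $[0,\infty]^\Dc$. It is bounded by \eqref{eq:mu}. Every line meets $\Rc$ in a bounded number of intervals. By Fubini's theorem, replacing $y_{d_0}$ by $\infty$ therefore changes the measure of $\Rc$ by $O(\omega(y_{d_0})\prod_d\eta_d^{-3a_d/4})$. We conclude by using \eqref{eq:mu} again.
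\end{proof}

\subsection{The leading constant}
By Lemma~\ref{lem:G}, Theorem~\ref{thm:int}(i) applies with $G_\Phi(y_\Phi)=G(y_\Phi,\infty,\dots,\infty)$. Under \eqref{hypdelta}, part (ii) applies as well. Replacing $1+\log B$ by $\log B$ in the resulting expansion stays within the error term, since $\delta\le1$. In view of Lemma~\ref{lem:exact}, Theorem~\ref{main} follows from the next lemma.

\begin{lemma}\label{lem:const}
Every initial face $\Phi$ satisfies $e^a\theta(\Phi)/(2^\rho\vol\Fc)=\Theta(\Phi)>0$.
\end{lemma}

\begin{proof}
For $\bz\in\prod_{d\in\Phi}\Ac_d$, a comparison of Euler factors gives
\[
\Sf(\bz)=\sum_{\eta:\ \eta_d\mid\bz_d\ (d\in\Phi)}\mu(\eta)\prod_{d\notin\Phi}\eta_d^{-a_d}.
\]
So \eqref{eq:G} yields, for any face $\Phi\ne\Lambda$,
\begin{multline}\label{eq:GPhi}
G_\Phi(y_\Phi)=\prod_{d\in\Phi}e^{-a_dy_d}(1+y_d)^{\Delta_d}\prod_{d\notin\Phi}a_dc_d\\
\times\sum_{\bz}\Sf(\bz)\int_{\RR^{\Dc\setminus\Phi}}\mathbf 1_\Rc\bigl(t(\bz)-y_\Phi,u\bigr)\,e^{\sum_{d\notin\Phi}a_du_d}\dd u .
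\end{multline}

Insert this into $\theta(\Phi)$. The powers of $1+y_d$ cancel. The integrand vanishes unless $y_\Phi\ge t(\bz)\ge0$, so we may integrate over all of $V/\Phi^\perp$. We identify this space with a complement $V'$ of $\Phi^\perp$ in $V$, and substitute $u_d=t_d-y_d$. Then the coefficient of $\Sf(\bz)\prod_{d\notin\Phi}a_dc_d$ in $\theta(\Phi)$ is
\[
\int_{V'}\int_{\RR^{\Dc\setminus\Phi}}\mathbf 1_\Zc\bigl(y-\bh(t(\bz),t)\bigr)\,e^{\sum_{d\notin\Phi}a_dt_d-a\pair Ly}\dd t\dd y .
\]
Write $t=t'-w$, with $w\in\Phi^\perp$ and $t'$ in a complement of $\Phi^\perp$ in $\RR^{\Dc\setminus\Phi}$. Since $E\in\Phi$, we have $\sum_da_dw_d=a\pair Lw$. This also shows that the integrand of $\Jf(\bz)$ is invariant under $\Phi^\perp$. For fixed $t'$, the point $v=y+w-\bh(t(\bz),t')$ runs over $V$. By Lemma~\ref{lem:height} the double integral equals
\[
\Jf(\bz)\int_\Zc e^{-a\pair Lv}\dd v=\Jf(\bz)\,\frac{e^{-a}\vol\Fc}a .
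\]
This proves the formula.

Clearly $\Jf(\bz)>0$. We have $\sigma_p(\bz)=1+O(p^{-2})$ whenever $p$ divides no coordinate of $\bz$. If $\bz$ extends to a point of $\Tc$, then all $\sigma_p(\bz)$ are positive, and so $\Sf(\bz)>0$. Such $\bz$ exist, because any tuple of primitive vectors $\bx_d\in\Ac_d$ lies in $\Tc$.
\end{proof}

\subsection{Thin sets}
We use the following bound of Cohen and Serre \cite[\S\S3.4--3.6]{Ser08}. A thin subset of $\QQ^r$ has $O(R^{r-1/2}\log R)$ integral points in a cube of side $R\ge2$. The proof bounds the reductions of the set modulo primes and applies the large sieve, so the estimate is uniform in the position of the cube.

\begin{proof}[Proof of Theorem~\ref{thin}]
The preimage $\widetilde\Omega\subset(\QQ^\times)^{n+\rho}$ of $\Omega$ is thin, because $\mathbb G_m^{n+\rho}\cong U\times\mathbb G_m^\rho$. Let $\Phi$ be an initial face, and write $\bx=(\bz,\bx')$ with $\bz=(\bx_d)_{d\in\Phi}$. Call $\bz$ \emph{good} if the slice $\{\bx':(\bz,\bx')\in\widetilde\Omega\}$ is thin.

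Let $y$ escape from $\Phi$, and fix $\bz$. In the proof of Lemma~\ref{lem:G}, replace each measure with $d\in\Phi$ by the part due to $\bz_d$. This shows that the contribution of the points $(\bz,\bx')$ to $G(y)$ tends to the term of $\bz$ in \eqref{eq:GPhi}. If $\bz$ is good, cover the box $\|\bx_d\|\le e^{y_d}$ $(d\notin\Phi)$ by cubes of side $\min_{d\notin\Phi}e^{y_d}$. We find that the points $(\bz,\bx')\in\widetilde\Omega$ contribute
\[
\ll\exp\Bigl(-\tfrac13\min_{d\notin\Phi}y_d\Bigr)\prod_{d\notin\Phi}(1+y_d)^{\Delta_d}=o(1).
\]
Now apply Lemma~\ref{lem:exact} and the lower bound in Theorem~\ref{thm:int}(i) to $\Tc\setminus\widetilde\Omega$. We obtain
\begin{equation}\label{eq:lower}
N_\Omega(B)\ge(c_\Omega+o(1))B^a(\log B)^b(\log\log B)^m,
\end{equation}
where $c_\Omega$ is defined like $c$, but with the sums restricted to good $\bz$.

We must find a good $\bz$ with $\Sf(\bz)>0$. For $\Phi=0$ the empty tuple will do, so let $\Phi\ne0$. There are a non-zero polynomial $F_0(\bx)$ and finitely many irreducible polynomials $F_i(\bx,w)$, monic of degree at least two in $w$, with the following property. At each $\bx\in\widetilde\Omega$, either $F_0(\bx)=0$ or some $F_i(\bx,w)$ has a rational root. By Hilbert's irreducibility theorem there is a rational $\bx'_0$ such that the polynomial $F_0(\bz,\bx'_0)$ is non-zero and each $F_i(\bz,\bx'_0,w)$ is irreducible in $\QQ[\bz,w]$.

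Let $\Omega'$ be the set of values $\bz$ for which $F_0(\bz,\bx_0')=0$ or some $F_i(\bz,\bx'_0,w)$ has a rational root. This set is thin, and every $\bz\notin\Omega'$ is good. Indeed, a root of $F_i(\bz,\bx',w)$ in $\QQ(\bx')$ would lie in $\QQ[\bx']$, and could be specialized at $\bx_0'$.

By \eqref{eq:GPhi} for the face $0$ we have $G(\infty,\dots,\infty)>0$. Taking all $y_d=\log R$, we see that $\Tc$ has $\gg R^{n+\rho}(\log R)^{-\Delta}$ points of norm at most $R$. They give $\gg R^r(\log R)^{-\Delta}$ values of $\bz$, where $r=\sum_{d\in\Phi}a_d$. For large $R$, one of these lies outside $\Omega'$. It extends to a point of $\Tc$, so $\Sf(\bz)>0$. Hence $c_\Omega>0$, which proves the first claim.

Now let $L=-K$. If $0$ is the only initial face, then $c_\Omega=c$ in \eqref{eq:lower}. Otherwise let $\Phi\ne0$ be initial. Since $\beta(\Phi)\ge\beta(0)$, some $d\in\Phi$ has $\Delta_d>0$, and this forces $a_d\ge2$. Fix $\bz$ with $\Sf(\bz)>0$. By the lower bound in Theorem~\ref{thm:int}(i), the points $(\bz,\bx')$ alone contribute $\gg N(B)$. They lie in one fibre of $U\to\PP^{a_d-1}$, which is a thin set.
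\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\beta(\Phi)-\beta(0)=\sum_{d\in\Phi}\Delta_d-\dim\Phi$. So (1) and (2) are equivalent by Remark~\ref{rem:conv}, and both say that $0$ is the only critical face. As $0$ lies in every face, this means that $b=\rho-1-\Delta$ and $m=0$. We always have $b\ge\rho-1-\Delta$, so Theorems~\ref{main} and~\ref{thin} give the equivalence with (3).
\end{proof}

\subsection{Examples}\label{sec:ex}
We take $L=-K$. For $a_d\ge2$, an estimate of the form \eqref{hyp} or \eqref{hypdelta} for primitive vectors implies one for all vectors. To see this, sum the analogue of \eqref{eq:onevar} over the greatest common divisor. The following families of conics are therefore unconditional inputs.
\begin{enumerate}
\item[(A)] The conics $x_1(w_1^2+w_2^2)=x_2w_3^2$ satisfy \eqref{hypdelta} with $a_d=2$ and $\Delta_d=\delta=1$ \cite[Ex.~1.5]{LRS}.
\item[(B)] Diagonal conics satisfy \eqref{hypdelta} with $a_d=3$, $\Delta_d=3/2$ and $\delta=1$ \cite[Thm.~1.1]{LRS}.
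\item[(C)] Conics given by symmetric $3\times3$ matrices satisfy \eqref{hyp} with $a_d=6$ and $\Delta_d=1/2$ \cite{GGSW}.
\end{enumerate}

\subsubsection*{Picard rank 2}
Let $\Delta'$ and $\Delta''$ be the sums of the $\Delta_d$ on the two extremal rays of $\Lambda$. The three values of $\beta$ are $1-\Delta$, $\Delta'-\Delta$ and $\Delta''-\Delta$. With $\Delta^*=\max(\Delta',\Delta'')$ we obtain
\[
N(B)\sim cB\cdot\begin{cases}(\log B)^{1-\Delta}&\text{if }\Delta^*<1,\\(\log B)^{1-\Delta}\log\log B&\text{if }\Delta^*=1,\\(\log B)^{\Delta^*-\Delta}&\text{if }\Delta^*>1.\end{cases}
\]
The first case is the convergent one.

\subsubsection*{Blow-ups of linear subspaces}
Consider the blow-ups of projective space in $r$ coordinate subspaces from \cite[\S3.2]{MSSW}. Their Cox rings have $a_0\ge1$ generators of degree $H$ and, for $1\le i\le r$, they have $a_i\ge2$ generators of degree $H-E_i$ and one of degree $E_i$. Let $\Delta_0$ and $\Delta_i$ be the exponents of $H$ and $H-E_i$.

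Here $\Lambda$ is the cone over a cross-polytope with opposite vertices $E_i$ and $H-E_i$. A face other than $\Lambda$ is given by choosing at most one vertex from each pair. The $i$th pair contributes $1-\Delta_i$, $0$ or $-\Delta_i$ to $\beta(\Phi)+\Delta_0$, according as $\Phi$ contains neither vertex, $H-E_i$, or $E_i$. Hence
\[
b=-\Delta_0+\sum_{i=1}^r\max(1-\Delta_i,0),\qquad m=\sharp\{i\ge1:\Delta_i=1\}.
\]

For instance, let $r=2$ and $(a_0,a_1,a_2)=(1,2,3)$. Use (A) for $H-E_1$ and (B) for $H-E_2$. Then
\[
N(B)=BP_0(\log\log B)+\frac{BP_{-1/2}(\log\log B)}{\sqrt{\log B}}+O\Bigl(\frac{B(\log\log B)^2}{\log B}\Bigr),
\]
with $\deg P_0=1$ and $\deg P_{-1/2}\le1$. The exponent $\rho-1-\Delta=-1/2$ appears only in the second term. If we take $a_0=6$ instead and add (C) for $H$, then $N(B)\sim cB(\log B)^{-1/2}\log\log B$.

\subsubsection*{Sharpness of the error term}
Let $X=(\PP^1)^\rho$, with (A) on all factors but the first. Then $\beta(\Phi)=-1+\sum_{d\notin\Phi}(1-\Delta_d)$. If the first factor has exponent $\Delta_1\le1$, we get $b=-\Delta_1$ and $m=\rho-1$. The cases $(\rho,\Delta_1)=(2,1)$ and $(3,0)$ are the two examples of \cite{LRS} quoted in the introduction.

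Fix $0<\delta\le1$. List $\PP^1(\QQ)$ by increasing height, and let $S$ be the set of points whose position has the form $\lfloor k(\log k)^\delta\rfloor$. Then $S$ satisfies \eqref{hyp} with $\Delta_1=\delta$. So both $\PP^1(\QQ)$ and $\PP^1(\QQ)\setminus S$ satisfy \eqref{hypdelta} with $\Delta_1=0$. For either choice on the first factor, the main term in Theorem~\ref{main} is $B$ times a polynomial in $\log\log B$.

The difference of the two counting functions is the counting function for $S$. By Theorem~\ref{main} it is asymptotic to a positive multiple of
\[
B(\log B)^{-\delta}(\log\log B)^{\rho-1}.
\]
Hence the two polynomials agree, and for at least one of the two choices the $O$ in Theorem~\ref{main} cannot be replaced by $o$.

\end{document}
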